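\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\lgrp}{$\ell$-group}
\newcommand{\lidl}{$\ell$-ideal}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid #2\}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\es}{\varnothing}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\kk}{\Bbbk}
\DeclareMathOperator{\Op}{Op}
\newcommand{\Ops}{\Op^-}
\DeclareMathOperator{\Idc}{Id_c}
\DeclareMathOperator{\Csc}{Cs_c}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{Problem}

\title{A formula for monotone deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{deviation} on a distributive lattice with zero is a binary
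operation~$d$ with $x\leq y\vee d(x,y)$ and $d(x,y)\wedge d(y,x)=0$.
Plo\v{s}\v{c}ica and Wehrung proved that every finitely separable
completely normal lattice has a deviation which is \emph{monotone}, that
is, isotone in~$x$ and antitone in~$y$. We give a short proof, in which
an explicit finite formula replaces their transfinite adjustment of the
deviation. The formula also preserves the Cevian inequality, so every
finitely separable Cevian lattice is monotone-Cevian.

We also give short proofs of their two results on principal \lidl\
lattices: the positive one for free Abelian \lgrp{s} and free vector
lattices, and the negative one for an Archimedean \lgrp\ with strong unit.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

A distributive lattice~$D$ with zero is \emph{completely normal} if for
all $x,y\in D$ there are $u,v\in D$ with $x\leq y\vee u$, $y\leq x\vee v$,
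and $u\wedge v=0$. The principal \lidl{s} of an Abelian \lgrp\ form such
a lattice. Choosing~$u$ and~$v$ once for each unordered pair of distinct
elements, and taking $u=v=0$ when $x=y$, we see that complete normality
amounts to the existence of a deviation. Our terminology is that of
Plo\v{s}\v{c}ica and Wehrung~\cite{PW}.

\begin{definition}
Let~$D$ be a distributive lattice with zero. A map
$d\colon D\times D\to D$ is a \emph{deviation} if
\[
 x\leq y\vee d(x,y)\quad\text{and}\quad d(x,y)\wedge d(y,x)=0
 \qquad\text{for all }x,y\in D.
\]
We call it
\begin{itemize}
\item \emph{monotone} if it is isotone in its first variable
(\emph{left isotone}) and antitone in its second (\emph{right antitone});
\item \emph{Cevian} if $d(x,z)\leq d(x,y)\vee d(y,z)$ for all $x,y,z\in D$.
\end{itemize}
A lattice is \emph{Cevian} if it carries a Cevian deviation, and
\emph{monotone-Cevian} if it carries a deviation with both properties.
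\end{definition}

Cevian deviations were introduced by Wehrung~\cite{Ceva}, who found a
completely normal lattice of size~$\aleph_2$ without any.
Plo\v{s}\v{c}ica~\cite{Plo21} showed that there is no smaller example.
The study of monotone deviations began with~\cite{PW}, whose main theorem
states that \emph{every finitely separable completely normal lattice has
a monotone deviation} \cite[Theorem~4.8]{PW}. That proof, the only
earlier one we know of, starts from a ``finitely shadowing''
well-ordering of the lattice and derives from it a well-ordering of the
unordered pairs. The values of a given deviation are then corrected one
pair at a time. Three transfinite inductions over the pairs show that the
result is well defined and monotone, and that it obeys each of the two
axioms.

Here no recursion is performed on the deviation. In Section~\ref{S:FS} we
arrange that the finite sets~$A(x)$ and~$B(x)$ witnessing finite
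separability are transitive. This known fact about posets is proved in
full, and it is the only step that uses transfinite induction. In
Section~\ref{S:Adj} we check that, for any deviation~$d$,
\begin{equation}\label{Eq:Formula}
 (x,y)\longmapsto
 \bigvee_{a\in B(x)}\ \bigwedge_{b\in B(y)}\
 \bigvee_{v\in A(b)}\ \bigwedge_{u\in A(a)}d(u,v)
\end{equation}
is a monotone deviation. This proves the main theorem
(cf.\ Theorem~\ref{T:Main}). If~$d$ is Cevian then so
is~\eqref{Eq:Formula}, whence \emph{every finitely separable Cevian
lattice is monotone-Cevian} (cf.\ Theorem~\ref{T:Cev}). In~\cite{PW} this
conclusion is reached for homomorphic images of lattices arising from
\lgrp{s}, by means of the theorem of Freese and Nation~\cite{FN15} on
isotone sections.

The remaining two sections are not needed for the main theorem; they
shorten the proofs of the results of~\cite{PW} on \lgrp{s}. In
Section~\ref{S:Free} we write down a monotone Cevian deviation on the
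principal \lidl\ lattice of \emph{any free Abelian \lgrp\ or free vector
lattice}. The scalars no longer have to be countable. In
Section~\ref{S:CX} we verify directly that the Archimedean \lgrp\
constructed in~\cite{PW} has \emph{no left isotone and no right antitone
deviation} on its principal \lidl\ lattice.

Throughout, finite sets count as countable, and an ordinal is the set of
its predecessors. For sets~$R$ and~$S$ of ordinals, $R<S$ means that each
member of~$R$ is smaller than each member of~$S$.

\section{Finite separability and transitive witnesses}\label{S:FS}

The following condition comes from the work of Freese and Nation on
projective lattices \cite{FN78,FN15}. It is also known as the
Freese--Nation property.

\begin{definition}
A \emph{separability witness} for a poset~$M$ is a pair $(A,B)$ of maps,
assigning to each $x\in M$ finite sets
$A(x)\subseteq\setm{z\in M}{z\geq x}$ and
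$B(x)\subseteq\setm{z\in M}{z\leq x}$, such that
\[
 A(x)\cap B(y)\neq\es\quad\text{whenever }x\leq y.
\]
If there is one, $M$ is \emph{finitely separable}. The witness is
\emph{transitive} if $z\in A(x)$ implies $A(z)\subseteq A(x)$, and
$z\in B(x)$ implies $B(z)\subseteq B(x)$.
\end{definition}

Taking $x=y$ shows that $x\in A(x)\cap B(x)$ for every witness.

The next lemma is due to Milovich \cite[Section~3]{Mil} for Boolean
algebras, and for posets it is implicit in the proof of
\cite[Proposition~3.3]{PW}. Our proof condenses those arguments. The
partition into countable blocks goes back to Freese and
Nation~\cite{FN15}.

\begin{lemma}\label{L:Trans}
Every finitely separable poset~$M$ has a transitive separability witness.
\end{lemma}

\begin{proof}
Take any witness $(A_0,B_0)$ and put $C(x)=A_0(x)\cup B_0(x)$. Enumerate
$M=\setm{c_\xi}{\xi<\kappa}$, and let~$\rho(x)$ be the least~$\xi$ such
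that~$x$ lies in the closure of~$\set{c_\xi}$ under~$C$. These closures
are countable, so there is a map $n\colon M\to\omega$ which is one-to-one
on each fiber of~$\rho$. Moreover, $z\in C(x)$ implies
$\rho(z)\leq\rho(x)$. Draw an arrow $x\to z$ if
\[
 \bigl(\rho(z)<\rho(x)\text{ and }z\in C(x)\bigr)\quad\text{or}\quad
 \bigl(\rho(z)=\rho(x)\text{ and }n(z)<n(x)\bigr).
\]
Only finitely many arrows leave each point, and every arrow lowers
$(\rho,n)$ lexicographically. By K\H{o}nig's Lemma, the set~$T(x)$ of
points reachable from~$x$ along zero or more arrows is finite. The sets
\[
 A(x)=\setm{z\in T(x)}{z\geq x},\qquad B(x)=\setm{z\in T(x)}{z\leq x}
\]
satisfy the transitivity conditions, because reachability is transitive.

Let $x\leq y$. We show that $A(x)\cap B(y)\neq\es$ by induction on
$\max\set{\rho(x),\rho(y)}$. If $\rho(x)=\rho(y)$, then~$x$ and~$y$ are
equal or joined by an arrow, so one of them lies in $A(x)\cap B(y)$.
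If $\rho(x)<\rho(y)$, pick $z\in A_0(x)\cap B_0(y)$. Then $x\leq z\leq y$
and $\rho(z)\leq\rho(x)<\rho(y)$. Hence $y\to z$, so
$B(z)\subseteq B(y)$, while~$A(x)$ meets~$B(z)$ by the induction
hypothesis. The case $\rho(y)<\rho(x)$ is dual.
\end{proof}

\section{Adjusting a deviation in two steps}\label{S:Adj}

Let~$D$ be a distributive lattice with zero, with a transitive
separability witness $(A,B)$. For any map $d\colon D\times D\to D$, set
\[
 d_A(x,y)=\bigvee_{b\in A(y)}\ \bigwedge_{a\in A(x)}d(a,b),\qquad
 d^B(x,y)=\bigvee_{a\in B(x)}\ \bigwedge_{b\in B(y)}d(a,b).
\]
All index sets are finite and nonempty, and the map~\eqref{Eq:Formula} is
$(d_A)^B$. As motivation, read $d(a,b)$ as the truth value of ``$a$ is
larger than~$b$'' in some linear order. Then~$d_A$ compares the minima
of~$A(x)$ and~$A(y)$, and~$d^B$ compares the maxima of~$B(x)$ and~$B(y)$.

\begin{lemma}\label{L:Dev}
If~$d$ is a deviation, then so are~$d_A$ and~$d^B$.
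\end{lemma}

\begin{proof}
For all $a\in A(x)$ and $b\in B(y)$ we have
\[
 x\leq a\leq y\vee d(a,y)\quad\text{and}\quad
 x\leq b\vee d(x,b)\leq y\vee d(x,b).
\]
Take the meet over~$a$ in the first inequality and over~$b$ in the
second. Since $y\in A(y)$ and $x\in B(x)$, distributivity gives
$x\leq y\vee d_A(x,y)$ and $x\leq y\vee d^B(x,y)$.

The joinand of $d_A(x,y)$ with index $b\in A(y)$ and the joinand of
$d_A(y,x)$ with index $a\in A(x)$ have their meet below
$d(a,b)\wedge d(b,a)=0$. So do the joinand of $d^B(x,y)$ with index
$a\in B(x)$ and the joinand of $d^B(y,x)$ with index $b\in B(y)$. By
distributivity, $d_A(x,y)\wedge d_A(y,x)=d^B(x,y)\wedge d^B(y,x)=0$.
\end{proof}

\begin{lemma}\label{L:Mon}
The map $(d_A)^B$ is isotone in its first variable and antitone in its
second.
\end{lemma}

\begin{proof}
Let $x\leq x'$ and $y'\leq y$, and fix $a\in B(x)$. As $a\leq x'$, there
is $a'\in A(a)\cap B(x')$. Likewise, for each $b'\in B(y')$ there is
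$b\in A(b')\cap B(y)$. Transitivity gives $A(a')\subseteq A(a)$ and
$A(b)\subseteq A(b')$, so $d_A(a,b)\leq d_A(a',b')$ by the definition
of~$d_A$. Therefore
\[
 \bigwedge_{b\in B(y)}d_A(a,b)\leq\bigwedge_{b'\in B(y')}d_A(a',b')
 \leq(d_A)^B(x',y').
\]
The join over $a\in B(x)$ yields $(d_A)^B(x,y)\leq(d_A)^B(x',y')$.
\end{proof}

\begin{theorem}[Plo\v{s}\v{c}ica and Wehrung]\label{T:Main}
Every finitely separable completely normal lattice has a monotone
deviation.
\end{theorem}

\begin{proof}
Take any deviation~$d$ and, by Lemma~\ref{L:Trans}, a transitive witness
$(A,B)$. Then $(d_A)^B$ is a deviation by two applications of
Lemma~\ref{L:Dev}, and it is monotone by Lemma~\ref{L:Mon}.
\end{proof}

The same formula takes care of the Cevian inequality.

\begin{theorem}\label{T:Cev}
Every finitely separable Cevian lattice is monotone-Cevian.
\end{theorem}

\begin{proof}
It is enough to see that if~$d$ is Cevian, then so are~$d_A$ and~$d^B$.
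Consider a joinand $t=\bigwedge_{c\in B(z)}d(a,c)$ of $d^B(x,z)$, where
$a\in B(x)$. For each $b\in B(y)$,
\[
 t\leq d(a,b)\vee\bigwedge_{c\in B(z)}d(b,c)\leq d(a,b)\vee d^B(y,z).
\]
Taking the meet over~$b$ gives $t\leq d^B(x,y)\vee d^B(y,z)$. Similarly,
a joinand $t=\bigwedge_{a\in A(x)}d(a,c)$ of $d_A(x,z)$, where
$c\in A(z)$, lies below $d_A(x,y)\vee d(b,c)$ for each $b\in A(y)$, hence
below $d_A(x,y)\vee d_A(y,z)$.
\end{proof}

\section{Principal \lidl{s} of free \lgrp{s} and vector lattices}
\label{S:Free}

For an \lgrp~$G$, let~$\Csc G$ be the lattice of its principal convex
$\ell$-subgroups; we write~$\Idc G$ when~$G$ is Abelian. We first recover
\cite[Theorem~5.1 and Corollary~5.3]{PW}.

\begin{corollary}
A finitely separable lattice is monotone-Cevian in each of the following
cases:
\begin{enumerate}[\upshape(1)]
\item it is a homomorphic image of~$\Csc G$ for some \lgrp~$G$;
\item it is completely normal and has at most~$\aleph_1$ elements.
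\end{enumerate}
\end{corollary}

\begin{proof}
Every~$\Csc G$ is Cevian \cite[Proposition~5.5]{Ceva}, and a Cevian
deviation is carried to a homomorphic image by any choice of preimages.
Every completely normal lattice with at most~$\aleph_1$ elements is
Cevian \cite[Theorem~3.2]{Plo21}. Now apply Theorem~\ref{T:Cev}.
\end{proof}

For free objects, finite separability can be bypassed. Let~$\kk$ be a
totally ordered division ring, let~$I$ be a set, and let $E=\kk^{(I)}$.
By a \emph{linear form} we mean a map $x\mapsto\sum_ia_ix_i$ with only
finitely many nonzero $a_i\in\kk$. The sets $\setm{x\in E}{f(x)>0}$, for
linear forms~$f$, generate a lattice~$\Ops E$ of subsets of~$E$, with
zero~$\es$. We use the Baker--Bernau--Madden duality
(\cite{Baker,Bernau,Madden}; see also~\cite{RAlg}) in the following form:
\emph{$\Ops E$ is isomorphic to the principal \lidl\ lattice of the free
$\kk$-vector lattice on~$I$ and, for $\kk=\QQ$, to that of the free
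Abelian \lgrp\ on~$I$.}

It is observed in \cite[Section~5]{PW} that an isotone choice of
generators of the principal \lidl{s} produces a monotone Cevian
deviation. We make such a choice by borrowing the classical argument for
the monotone normality of metric spaces (on that notion, see Heath,
Lutzer, and Zenor~\cite{HLZ}). Put $\|x\|=\max_i|x_i|$ and
\[
 \delta_U(x)=\min\setm{\|x-y\|}{y\in E\setminus U},\qquad
 \text{for }U\in\Ops E\text{ and }x\in E.
\]

\begin{lemma}\label{L:Dist}
This minimum always exists, and~$\delta_U$ is a finite minimum of finite
maxima of linear forms.
\end{lemma}

\begin{proof}
The set $E\setminus U$ is a nonempty finite union of cones
$K=\setm{y}{f_1(y)\leq0,\dots,f_r(y)\leq0}$, where the~$f_s$ are linear
forms. So it suffices to show that the distance from~$x$ to~$K$ is
attained and is a finite maximum of linear forms in~$x$. Let~$J$ be the
finite set of coordinates occurring in the~$f_s$. There is $y\in K$ with
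$\|x-y\|\leq t$ if and only if the system
\[
 0\leq t,\qquad f_s(y)\leq0\quad(1\leq s\leq r),\qquad
 -t\leq x_j-y_j\leq t\quad(j\in J)
\]
is solvable in the unknowns~$y_j$. Fourier--Motzkin elimination turns
this into an equivalent finite system of inequalities $h_q(x)\leq c_qt$,
including $0\leq t$, with linear forms~$h_q$ and $c_q\in\kk$. Since
$0\in K$, these hold whenever $t\geq\|x\|$. Thus every $c_q\geq0$, and
the inequalities with $c_q=0$ hold for all~$x$. The remaining ones say
that $t\geq\max_qc_q^{-1}h_q(x)$.
\end{proof}

\begin{theorem}\label{T:Free}
The rule $d(U,V)=\setm{x\in E}{\delta_U(x)>\delta_V(x)}$ defines a
monotone Cevian deviation on~$\Ops E$. Hence the principal \lidl\
lattices of free $\kk$-vector lattices and of free Abelian \lgrp{s} are
monotone-Cevian.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:Dist}, $d(U,V)$ is defined by a positive Boolean
combination of strict linear inequalities, so it belongs to~$\Ops E$.
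Since $\delta_U(x)>0$ exactly when $x\in U$, we have
$U\subseteq V\cup d(U,V)$. Clearly $d(U,V)\cap d(V,U)=\es$. The Cevian
inequality holds because~$\kk$ is totally ordered, and~$d$ is monotone
because $U\subseteq U'$ implies $\delta_U\leq\delta_{U'}$.
\end{proof}

With $\delta_E=\infty$, the same rule works on
$\Op E=\Ops E\cup\set{E}$. For countable~$\kk$ this gives
\cite[Corollaries~5.7--5.9]{PW}.

\section{The Archimedean counterexample}\label{S:CX}

As in \cite[Section~6]{PW}, let~$\Omega$ be the set of all
$u\in\QQ^{\omega_1}$ with coordinates in $[0,1]$ such that
$u_\alpha\leq2u_\beta$ whenever $0<\alpha<\beta<\omega_1$. Let~$G$ be the
vector sublattice of~$\QQ^\Omega$ generated by the constant~$1$ and the
projections $p_\alpha\colon u\mapsto u_\alpha$. It is Archimedean, has
cardinality~$\aleph_1$, and has~$1$ as a strong unit.

Write~$\seq{g}$ for the \lidl\ generated by~$g$. For $g,h\geq0$ we have
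$\seq{g}\vee\seq{h}=\seq{g+h}$ and
$\seq{g}\wedge\seq{h}=\seq{g\wedge h}$, and $\seq{g}\leq\seq{h}$ means
that $g\leq mh$ for some positive integer~$m$. In particular,
$\seq{p_\alpha}\leq\seq{p_\beta}$ for $0<\alpha<\beta$.

The following result is \cite[Theorem~6.8]{PW}. The use of a
$\Delta$-system and of repeated halving is taken from there. We apply
both to subsets of~$\Omega$, which removes the need for endomorphisms
of~$G$, pseudocomplements, and a description of~$\Idc G$, and treats the
two variables at once.

\begin{theorem}[Plo\v{s}\v{c}ica and Wehrung]\label{T:CX}
Let~$d$ be a deviation on~$\Idc G$. As functions of
$\alpha\in\omega_1\setminus\set{0}$, the element
$d(\seq{p_0},\seq{p_\alpha})$ is not antitone, and
$d(\seq{p_\alpha},\seq{p_0})$ is not isotone. In particular, $d$ is
neither right antitone nor left isotone.
\end{theorem}

\begin{proof}
Let $s_\alpha,t_\alpha\geq0$ generate $d(\seq{p_0},\seq{p_\alpha})$ and
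$d(\seq{p_\alpha},\seq{p_0})$, respectively. The sets
$U_\alpha=\setm{u\in\Omega}{s_\alpha(u)>0}$ and
$V_\alpha=\setm{u\in\Omega}{t_\alpha(u)>0}$ are disjoint. For some
positive integer~$m$ we have $p_0\leq m(p_\alpha+s_\alpha)$ and
$p_\alpha\leq m(p_0+t_\alpha)$, so that for all $u\in\Omega$,
\begin{equation}\label{Eq:m}
 u_0>mu_\alpha\ \Rightarrow\ u\in U_\alpha,\qquad\quad
 u_\alpha>mu_0\ \Rightarrow\ u\in V_\alpha.
\end{equation}
Fix an~$m$ which works for all~$\alpha$ in an uncountable set
$X\subseteq\omega_1\setminus\set{0}$, and an integer~$k$ with $2^k>2m^2$.

Suppose that the conclusion fails. If the first function is antitone, put
$W_\alpha=U_\alpha$. Otherwise the second is isotone, and we put
$W_\alpha=\Omega\setminus V_\alpha$. Either way,
\[
 U_\alpha\subseteq W_\alpha\subseteq\Omega\setminus V_\alpha,
 \qquad\text{and}\qquad W_\beta\subseteq W_\alpha
 \text{ for }0<\alpha<\beta.
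\]
Membership of a point of~$\Omega$ in~$W_\alpha$ depends only on its
coordinates in $\set{0}\cup F_\alpha$, for some finite set~$F_\alpha$
with $\alpha\in F_\alpha\subseteq\omega_1\setminus\set{0}$. By the
$\Delta$-System Lemma \cite[Theorem~9.18]{Jech}, we may shrink~$X$ so
that any two of the sets~$F_\alpha$, $\alpha\in X$, have the same
intersection~$R$, and $X\cap R=\es$. The sets
$S_\alpha=F_\alpha\setminus R$ are then pairwise disjoint, so only
countably many of them meet any given countable ordinal. Hence there are
$\alpha_0,\dots,\alpha_k\in X$ with
\[
 R<S_{\alpha_0}<S_{\alpha_1}<\dots<S_{\alpha_k}.
\]
As $\alpha_i\in S_{\alpha_i}$, the~$\alpha_i$ increase. Put
$\tau_i=\min S_{\alpha_i}$ and define $w^0,\dots,w^k\in\Omega$ by
\[
 w^i_\xi=\begin{cases}
 1/(2m)&\text{if }\xi=0,\\
 0&\text{if }0<\xi<\tau_0,\\
 2^{-i}&\text{if }\xi\geq\tau_0.
 \end{cases}
\]
By~\eqref{Eq:m}, $w^0\in V_{\alpha_0}$ and $w^k\in U_{\alpha_k}$. Thus
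$w^0\notin W_{\alpha_0}$ and $w^k\in W_{\alpha_k}$, so there is $i<k$
with $w^i\notin W_{\alpha_i}$ and $w^{i+1}\in W_{\alpha_{i+1}}$.

Let~$u$ agree with~$w^i$ below~$\tau_{i+1}$ and with~$w^{i+1}$
from~$\tau_{i+1}$ on. Its coordinates of positive index take the values
$0$, $2^{-i}$, $2^{-i-1}$ in this order, so $u\in\Omega$. It agrees
with~$w^i$ on $\set{0}\cup F_{\alpha_i}$. Since~$w^i$ and~$w^{i+1}$
coincide on $\set{0}\cup R$, it also agrees with~$w^{i+1}$ on
$\set{0}\cup F_{\alpha_{i+1}}$. Therefore
$u\in W_{\alpha_{i+1}}\setminus W_{\alpha_i}$, which contradicts
$W_{\alpha_{i+1}}\subseteq W_{\alpha_i}$.
\end{proof}

We close with a question that we do not settle. By Theorem~\ref{T:Cev} it
is equivalent to \cite[Problem~1]{PW}, which asks only for a Cevian
deviation.

\begin{problem}
Must a finitely separable completely normal lattice be monotone-Cevian?
\end{problem}

\begin{thebibliography}{99}

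\bibitem{Baker}
K.\,A. Baker, \emph{Free vector lattices}, Canad. J. Math. \textbf{20}
(1968), 58--66.

\bibitem{Bernau}
S.\,J. Bernau, \emph{Free abelian lattice groups}, Math. Ann.
\textbf{180} (1969), 48--59.

\bibitem{FN78}
R. Freese and J.\,B. Nation, \emph{Projective lattices}, Pacific J. Math.
\textbf{75} (1978), 93--106.

\bibitem{FN15}
R. Freese and J.\,B. Nation, \emph{Projective ordinal sums of lattices
and isotone sections}, Order \textbf{32} (2015), 245--254.

\bibitem{HLZ}
R.\,W. Heath, D.\,J. Lutzer, and P.\,L. Zenor, \emph{Monotonically normal
spaces}, Trans. Amer. Math. Soc. \textbf{178} (1973), 481--493.

\bibitem{Jech}
T. Jech, \emph{Set Theory}, third millennium edition, Springer, Berlin,
2003.

\bibitem{Madden}
J.\,J. Madden, \emph{Two methods in the study of $k$-vector lattices},
Ph.D. thesis, Wesleyan University, 1983.

\bibitem{Mil}
D. Milovich, \emph{On the strong Freese--Nation property},
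arXiv:1412.7443.

\bibitem{Plo21}
M. Plo\v{s}\v{c}ica, \emph{Cevian properties in ideal lattices of Abelian
$\ell$-groups}, Forum Math. \textbf{33} (2021), 1651--1658.

\bibitem{PW}
M. Plo\v{s}\v{c}ica and F. Wehrung, \emph{Monotone-Cevian and finitely
separable lattices}, arXiv:2310.07733.

\bibitem{Ceva}
F. Wehrung, \emph{Cevian operations on distributive lattices}, J. Pure
Appl. Algebra \textbf{224} (2020), 106202; arXiv:1901.07548.

\bibitem{RAlg}
F. Wehrung, \emph{Real spectra and $\ell$-spectra of algebras and vector
lattices over countable fields}, J. Pure Appl. Algebra \textbf{226}
(2022), 106861.

\end{thebibliography}

\end{document}
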